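\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\ox}{\overline{x}}
\newcommand*{\oy}{\overline{y}}
\newcommand*{\oz}{\overline{z}}
\newcommand*{\pn}[1]{|#1|_{p_s}}
\newcommand*{\Ga}{\Gamma_{\Theta^s}}
\newcommand*{\HH}{\mathcal{H}^{n+1}_{p_s}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Bilipschitz maps and Lipschitz caloric capacity]{Bilipschitz maps and the fractional Lipschitz caloric capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

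\begin{abstract}
Let $1/2<s\leq1$. For every corner-like $s$-parabolic Cantor set with non-increasing densities we determine, up to constants, the smallest and the largest Lipschitz caloric capacity of its bilipschitz images. We also construct a removable Cantor set of finite critical Hausdorff measure that becomes non-removable under a map with bilipschitz constant arbitrarily close to $1$. Thus the caloric version of Vitushkin's conjecture fails even for uniformly disconnected sets. For $s=1/2$ we prove Hern\'andez's conjecture that the capacity of any compact set is comparable to its Lebesgue measure.
\bigskip

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 42B20 (primary); 28A78, 35K05, 35R11 (secondary).
\medskip

\noindent\textbf{Keywords:} Fractional heat equation, removable singularities, bilipschitz maps, Cantor sets.
\end{abstract}

\maketitle

\section{Introduction}

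For the model elliptic equations, removability is a metric property. A compact planar set of finite length is removable for bounded analytic functions exactly when it is purely unrectifiable. This was Vitushkin's conjecture, whose proof was completed by David \cite{Da}, and Nazarov, Tolsa and Volberg \cite{NTV} obtained its analogue for Lipschitz harmonic functions. Tolsa \cite{T} showed that bilipschitz maps change analytic capacity by at most a constant factor. For Lipschitz solutions of $(-\Delta)^su=0$ with $1/2<s<1$, Jaye, Nazarov, Reguera and Tolsa \cite{JNRT} described the capacity by Wolff potentials. The purpose of this article is to find out how much of this picture survives for the operator
\[
\Theta^s:=(-\Delta_x)^s+\partial_t,
\]
which is the heat operator when $s=1$.

Let $1/2<s\leq 1$, and let $P_s$ be the fundamental solution of $\Theta^s$. It vanishes for $t\leq0$, and its spatial Fourier transform is $e^{-t|\xi|^{2s}}$ for $t>0$. For $\ox=(x,t)\in\R^n\times\R$ put
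\[
\pn{\ox}:=\max\big\{|x|,|t|^{\frac1{2s}}\big\},\qquad \delta_r\ox:=(rx,r^{2s}t).
\]
Balls, distances, Lipschitz constants and the Hausdorff measure $\HH$ refer to the metric $\pn{\ox-\oy}$. The \emph{Lipschitz caloric capacity} $\Ga(E)$ of a compact set $E\subset\R^{n+1}$ is the supremum of $|\langle T,1\rangle|$ among the distributions $T$ with support in $E$ for which
\begin{equation}\label{eq:adm}
\|\nabla_xP_s*T\|_\infty\leq1,\qquad \|\partial_t^{\frac1{2s}}P_s*T\|_{*,p_s}\leq1.
\end{equation}
The second norm is that of $s$-parabolic BMO. Allowing only positive measures gives $\Gamma_{\Theta^s,+}$. These capacities are due to Mateu, Prat and Tolsa \cite{MPrT} for $s=1$ and to Hern\'andez \cite{H1} for $s<1$. These authors proved that $\Ga(E)=0$ if and only if $E$ is removable for the solutions of $\Theta^su=0$ with $\nabla_xu$ bounded and $\partial_t^{1/(2s)}u$ in $s$-parabolic BMO. We simply call such sets \emph{removable}. The critical dimension is $n+1$.

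The main test family is formed by the corner-like Cantor sets $E(\lambda)$, recalled in Section \ref{sec2}. Their $j$-th generation has $N_0^j$ cubes of side $\ell_j=\lambda_1\cdots\lambda_j$, and its density is $\theta_j:=N_0^{-j}\ell_j^{-(n+1)}$. Hern\'andez \cite{H2} proved that
\begin{equation}\label{eq:H2}
\Gamma_{\Theta^s,+}(E(\lambda))\approx\Big(\sum_{j\geq0}\theta_j^2\Big)^{-1/2},
\end{equation}
in complete agreement with the formulas of \cite{MTV,MT} for analytic and Lipschitz harmonic capacity.

For general sets, it was proposed in \cite{MPrT} that removability should amount to some form of parabolic pure unrectifiability. Two differences with the elliptic theory are known at the level of $L^2$ bounds when $s=1$. Hoffman and Jaye \cite{HoJ} showed that products of $\R^n$ with Cantor sets in time support bounded singular integrals without being uniformly rectifiable, and they conjectured that, for Ahlfors regular measures, proximity to such products is the only obstruction. Hoffman \cite{Ho} proved that on a Lip$(1,1/2)$ graph with small constant the $L^2$ bound forces additional regularity in time. Both phenomena concern sets that contain whole surfaces.

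Our first result shows that the agreement in \eqref{eq:H2} depends on the exact position of the cubes, and it gives the sharp bounds that hold when only the metric structure is retained. Let $\mathcal B_L$ be the family of $L$-bilipschitz maps of $\R^{n+1}$ onto itself.

\begin{main}\label{thmA}
Let $1/2<s\leq1$, and let $E=E(\lambda)$ be a corner-like Cantor set, with $\lambda_j\leq\tau_0$ as in Section \ref{sec2}, whose densities $\theta_j$ are non-increasing. For every $L\geq L_0(n,s,\tau_0)$,
\begin{align}
\inf_{\Phi\in\mathcal B_L}\Ga(\Phi(E))&\approx\Big(\sum_{j\geq0}\theta_j\Big)^{-1},\label{eq:inf}\\
\sup_{\Phi\in\mathcal B_L}\Ga(\Phi(E))&\approx\Big(\sup_{j\geq0}\theta_j\log(j+2)\Big)^{-1},\label{eq:sup}
\end{align}
with constants depending only on $n,s,\tau_0$ and $L$. Some bilipschitz image of $E$ is removable if and only if $\sum_j\theta_j=\infty$, and some bilipschitz image is non-removable if and only if $\theta_j=O(1/\log j)$.
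\end{main}

For instance, if $\theta_j\approx j^{-\beta}$, then \eqref{eq:H2} has its threshold at $\beta=1/2$, whereas both behaviors occur among the images of $E$ for every $0<\beta\leq1$. If the densities are allowed to oscillate, our construction reaches sets of finite measure.

\begin{main}\label{thmB}
Let $1/2<s\leq1$ and $\eps>0$. There are a removable corner-like Cantor set $E$ and a map $\Phi\in\mathcal B_{1+\eps}$, preserving the time coordinate, such that $F=\Phi(E)$ is not removable and
\begin{equation}\label{eq:loglog}
\frac{r^{n+1}}{\log\log(1/r)}\lesssim_\eps\HH(F\cap B(\ox,r))\lesssim_\eps r^{n+1},\qquad \ox\in F,\quad 0<r<1/10.
\end{equation}
In particular $0<\HH(F)<\infty$. Moreover, $\HH(F\cap\Sigma)=0$ for every closed Ahlfors regular set $\Sigma$ of dimension $n+1$ none of whose components is a point.
\end{main}

The last assertion covers all Lip$(1,1/2)$ graphs and all the products of \cite{HoJ}. So the theorems of David and of Nazarov, Tolsa and Volberg have no analogue for the heat equation, even if those products are counted as rectifiable.

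We do not obtain a description of all removable sets for $s>1/2$. By Theorems \ref{thmA} and \ref{thmB}, no such description can be bilipschitz invariant. At the endpoint $s=1/2$, on the other hand, the problem has a complete answer. Here \eqref{eq:adm} is replaced by $\|\nabla P_{1/2}*T\|_\infty\leq1$, with $\nabla=(\nabla_x,\partial_t)$. The following statement was conjectured in \cite{H1,H2} by analogy with a theorem of Uy \cite{U}.

\begin{main}\label{thmC}
For every compact set $E\subset\R^{n+1}$ one has $\Gamma_{\Theta^{1/2}}(E)\approx_n\mathcal L^{n+1}(E)$.
\end{main}

Theorems \ref{thmA} and \ref{thmB} exploit the lack of anti-symmetry of $\nabla_xP_s$. For a product measure $\mu$, the mean of $\nabla_xP_s*\mu$ with respect to $\mu$ is zero. After a shear $(x,t)\mapsto(x+\eps te,t)$ this mean acquires a component of size $\eps$ in the direction $-e$. If every cube is sheared in the same direction, these contributions add up and produce the sum in \eqref{eq:inf}. If each cube is sheared so as to oppose the field created by the others, the field stays bounded outside exponentially rare branches, and those branches are handled by redistributing the mass. This produces the logarithm in \eqref{eq:sup}.

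Section \ref{sec2} collects the preliminaries, and Section \ref{sec3} introduces the sheared sets. The lower bounds of Theorem \ref{thmA} and Theorem \ref{thmB} are proved in Section \ref{sec4}, and the upper bounds in Section \ref{sec5}. Section \ref{sec6}, which can be read on its own, contains the proof of Theorem \ref{thmC}.

\textit{About the notation}: $A\lesssim B$ stands for $A\leq CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. Constants may depend on $n,s,\tau_0$, and on further parameters when we say so. We use the convention $1/\infty=0$. Until Section \ref{sec6} we assume $1/2<s\leq1$.

\section{Basic definitions and properties}\label{sec2}

Write $K:=\nabla_xP_s$ and $K_1:=\partial_{x_1}P_s$. The kernel $K$ is odd in $x$, and $K(\delta_r\ox)=r^{-n-1}K(\ox)$. We shall use the standard bounds
\begin{align}
|\nabla_x^kP_s(\ox)|&\lesssim |t|\,\pn{\ox}^{-n-2s-k}\leq\pn{\ox}^{-n-k}, &&0\leq k\leq3,\label{eq:size}\\
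|K(\ox+\oy)-K(\ox)|&\lesssim\pn{\oy}\,\pn{\ox}^{-n-2}, &&\pn{\oy}\leq\pn{\ox}/2.\label{eq:smooth}
\end{align}
For $s<1$ one also has $P_s(\ox)\approx t\pn{\ox}^{-n-2s}$ when $t>0$. See \cite{BG} and \cite[\textsection2]{HMPr}. We also need two known facts.
\begin{itemize}
\item[(F1)] If $T$ has compact support and satisfies \eqref{eq:adm}, then $P_s*T$ is $C$-Lipschitz for the $s$-parabolic metric \cite[\textsection2]{H1}.
\item[(F2)] Let $\mathcal M(E)$ be the set of positive measures on the compact set $E$ such that $\mu(B(\ox,r))\leq r^{n+1}$ for all balls and $\|K*\mu\|_\infty\leq1$. If $\mu\in\mathcal M(E)$, then $c\mu$ satisfies \eqref{eq:adm} (\cite[\textsection4]{MPrT}, \cite[Lemma 4.2]{HMPr}).
\end{itemize}

The following auxiliary lemma lets us work with measures only. Its proof is the classical penalization of an obstacle problem, as in \cite{BL}. For bounded potentials, the corresponding reduction is due to Mart\'in-Ag\"uera and Prat \cite{MaPr}.

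\begin{lem}\label{lem:pos}
For every compact set $E$ we have $\Ga(E)\approx\sup\{\mu(E):\mu\in\mathcal M(E)\}$. Moreover, each $\mu\in\mathcal M(E)$ satisfies
\begin{equation}\label{eq:trunc}
\Big|\int_{\pn{\ox-\oy}>r}K(\ox-\oy)\dd\mu(\oy)\Big|\lesssim1,\qquad \ox\in\R^{n+1},\ r>0.
\end{equation}
\end{lem}

\begin{proof}
One inequality is (F2). For the other, let $T$ be supported on $E$ and satisfy \eqref{eq:adm}. We may assume that $T$ is real and $\langle T,1\rangle\geq0$. Let $f\in C_c^\infty$ be a mollification of $T$. Then $u:=P_s*f$ is bounded, vanishes for $t\leq t_0$ for some $t_0$, and is $C$-Lipschitz by (F1).

For $k\geq1$ the function $R_k:=ke^{-kt}P_s$ is a probability density, and $P_s-R_k*P_s=R_k/k$ by the semigroup property. Put $v_0:=0$ and $v_{i+1}:=R_k*\max\{u,v_i\}$. These functions are bounded by $\|u\|_\infty$, vanish for $t\leq t_0$, and their Lipschitz constants do not exceed that of $u$. Since $|v_{i+1}-v_i|\leq\|u\|_\infty k^i(t-t_0)_+^i/i!$, they converge to a $C$-Lipschitz function $v$ with $v=R_k*\max\{u,v\}$.

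Set $g_k:=k(u-v)_+$. Both $v$ and $P_s*g_k$ vanish for $t\leq t_0$ and solve the Volterra equation $w-R_k*w=R_k*g_k/k$. Hence $v=P_s*g_k$, and so $\|K*g_k\|_\infty\lesssim1$. If $\phi\geq\chi_{B(\ox,r)}$ is a translate and dilate of a fixed test function, then, as $2s>1$,
\[
\int_{B(\ox,r)}g_k\leq\int(v-v(\ox))\big((-\Delta_x)^s\phi-\partial_t\phi\big)\lesssim r^{n+1}.
\]
From $v\geq R_k*u$ we get $u-v\leq R_k*f/k$. Therefore $0\leq g_k\leq R_k*|f|$, and for $t$ later than $\supp f$,
\[
\langle T,1\rangle-\int g_k\leq\int_{\R^n}(u-v)(x,t)\dd x\leq\frac1k\sup_\tau\|f(\cdot,\tau)\|_{L^1(\R^n)}.
\]
Since $R_k*|f|\to|f|$ in $L^1$, a subsequence of $g_k$ converges weakly to a measure in $C\mathcal M(\supp f)$ with mass at least $\langle T,1\rangle$. We let the mollification parameter tend to $0$ and take another weak limit.

For \eqref{eq:trunc}, let $B=B(\ox,r)$. By \eqref{eq:smooth} and the growth of $\mu$, the integral equals $K*\mu(\ox')-K*(\mu|_B)(\ox')+O(1)$ for almost every $\ox'\in B(\ox,r/2)$. The mean of $|K*(\mu|_B)|$ over this ball is $\lesssim\mu(B)/r^{n+1}\leq1$.
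\end{proof}

We now recall the Cantor sets of \cite{H2}. Let $d\geq2$ be the least integer with $d+1<d^{2s}$, and put
\[
N_0:=(d+1)d^n,\qquad \lambda_*:=N_0^{-1/(n+1)}<1/d.
\]
Fix $\tau_0<1/d$ and a sequence $0<\lambda_j\leq\tau_0$. Start from $Q^0=[-\frac12,\frac12]^{n+1}$, with $\ell_0=1$. At step $j$, replace each spatial interval by $d$ equally spaced subintervals of length $\ell_j$, and each time interval by $d+1$ equally spaced subintervals of length $\ell_j^{2s}$, always keeping the endpoints. The set $E(\lambda)$ is the product of the resulting $n+1$ linear Cantor sets, each of which has zero length. The gaps opened at step $j$ have length $\approx\ell_{j-1}$ in space and $\approx\ell_{j-1}^{2s}$ in time. The densities $\theta_j$ are non-increasing exactly when $\lambda_j\geq\lambda_*$ for all $j$.

Let $\Phi\in\mathcal B_L$ and $F=\Phi(E(\lambda))$. A \emph{piece of generation $j$} is a set $P=\Phi(E(\lambda)\cap Q)$, where $Q$ is a cube of generation $j$. With constants depending on $L$, we have $\diam P\lesssim\ell_j$ and $\dist(P,F\setminus P)\gtrsim\ell_{j-1}$. Taking $r=c\ell_j$ in \eqref{eq:trunc} and using the growth condition, we get
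\begin{equation}\label{eq:piece}
\Big|\int_{F\setminus P}K(\ox-\oy)\dd\mu(\oy)\Big|\lesssim_L1,\qquad \ox\in P,\ \mu\in\mathcal M(F).
\end{equation}
We denote by $\sigma$ the probability measure on $F$ that gives mass $N_0^{-j}$ to each piece of generation $j$.

\begin{lem}\label{lem:porous}
There is $c=c(n,s,\tau_0,L)>0$ such that, if $X$ is connected, $\ox\in X$ and $\diam X\geq4r$, then $X\cap B(\ox,2r)$ contains a point at distance at least $cr$ from $F$. Moreover:
\begin{itemize}
\item[(a)] every segment of length $r$ parallel to the $x_1$-axis contains a point at distance at least $cr$ from $F$;
\item[(b)] every bounded interval $I\subset\R$ contains an open interval $J$ with $|J|\geq c|I|$ and $F\cap(\R^n\times J)=\varnothing$.
\end{itemize}
\end{lem}

\begin{proof}
Take the first generation whose pieces all have diameter at most $r$. These pieces are at mutual distance at least $2cr$, for some $c\leq1/2$. If $\dist(\ox,F)\geq cr$ we are done. Otherwise $\dist(\ox,P)<cr$ for one of the pieces, and by connectedness $X$ has a point at distance exactly $cr$ from $P$. This proves the first claim, and (a) is a special case.

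The time component $\psi$ of $\Phi$ is H\"older of order $2s>1$ in $x$, so it depends only on $t$. The same holds for $\Phi^{-1}$, and thus $\psi$ is a bilipschitz map of $\R$. The time projection of $F$ is the image under $\psi$ of the temporal Cantor set, and the previous argument, applied on the line, gives (b).
\end{proof}

\section{Sheared Cantor sets}\label{sec3}

We say that a sequence $\lambda$ with $\lambda_l\leq\tau_0$ is \emph{$(m,\gamma)$-separated} if $\lambda_l\leq\gamma$ whenever $m$ divides $l$, and $\lambda_l\geq\lambda_*$ for the other $l$. For such a sequence we group the generations in blocks of $m$ and write
\[
N:=N_0^m,\qquad r_j:=\ell_{jm},\qquad\rho_j:=r_{j+1}/r_j,\qquad\vartheta_j:=\theta_{jm}=N^{-j}r_j^{-n-1}.
\]
In Lemmas \ref{lem:drift}--\ref{lem:tail}, \emph{the implicit constants do not depend on $m$, $\gamma$ or $\eps$}.

Normalize a cube of generation $jm$ to be $Q^0$, and let $\oy_i=(y_i,t_i)$, $1\leq i\leq N$, be the centers of its subcubes of generation $(j+1)m$. For $\eps>0$ and a unit vector $e\in\R^n$, put
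\[
\oz_i=\oz_i(j,e):=(y_i+\eps t_ie,\,t_i).
\]

\begin{lem}\label{lem:drift}
There are $\eps_0,c_0>0$ such that for $0<\eps\leq\eps_0$ and $b:=c_0\eps$,
\begin{gather}
\frac1{N^2}\sum_{i\neq k}e\cdot K(\oz_i-\oz_k)\leq-b,\label{eq:drift}\\
\sum_{k:\,k\neq i}\Big(\frac{\rho_j}{\pn{\oz_i-\oz_k}}\Big)^{n+2}\lesssim\gamma\quad\text{for each }i.\label{eq:sep}
\end{gather}
Also, $\pn{\oz_i}\leq\sqrt n$, and $\pn{\oz_i-\oz_k}\gtrsim\lambda_*^m$ for $i\neq k$.
\end{lem}

\begin{proof}
Let $\eps\leq1/2$. Since $|t_i-t_k|\leq1$, we have $|t_i-t_k|\leq\pn{\oy_i-\oy_k}$, and so $\pn{\oz_i-\oz_k}\approx\pn{\oy_i-\oy_k}$. Put $a_l:=\ell_{jm+l}/\ell_{jm}$, so that $\lambda_*^l\leq a_l\leq\tau_0^l$ for $0\leq l<m$. If the smallest cube containing $\oy_i$ and $\oy_k$ has generation $jm+l$, then $\pn{\oy_i-\oy_k}\approx a_l$. For fixed $i$ this happens for at most $N_0^{m-l}$ values of $k$. The last two assertions of the lemma are now clear. Since $\rho_j\leq\gamma\tau_0^{m-1-l}a_l$ and $N_0\tau_0^{n+2}<(d+1)/d^2\leq3/4$, summing over $l$ gives \eqref{eq:sep}.

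Call $\Psi(\eps)$ the left side of \eqref{eq:drift}. Only the pairs with $t_i>t_k$ contribute to it. The points $\oy_i$ form a product $X\times Y\subset\R^n\times\R$, so $\Psi(0)=0$ because $K$ is odd in $x$. If $\alpha$ is the uniform probability measure on $X$, Fourier inversion gives
\[
\Psi'(0)=-\frac{(2\pi)^{-n}}{(\#Y)^2}\sum_{\substack{t,t'\in Y\\t>t'}}(t-t')\int_{\R^n}(\xi\cdot e)^2\exp\big(-(t-t')|\xi|^{2s}\big)|\widehat\alpha(\xi)|^2\dd\xi .
\]
We have $|\widehat\alpha(\xi)|\geq1/2$ for $|\xi|\leq1/\sqrt n$, and $t-t'\approx1$ for at least a proportion $(d+1)^{-2}$ of the pairs. Hence $\Psi'(0)\leq-2c_0$ for some $c_0>0$. Finally, by \eqref{eq:size} and $N_0^{-l}\leq a_l^{n+1}$,
\[
|\Psi''(\eps)|\lesssim\sum_{l<m}N_0^{-l}a_l^{4s-n-3}\leq\sum_{l\geq0}\tau_0^{(4s-2)l}\lesssim1.
\]
Taylor's formula yields \eqref{eq:drift}.
\end{proof}

Label the cubes of generation $jm$ by the words $w$ of length $|w|=j$ in the letters $1,\dots,N$. Given a unit vector $e_w$ for each word, define
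\[
\ox_\varnothing:=0,\qquad\ox_{wi}:=\ox_w+\delta_{r_j}\oz_i(j,e_w).
\]
The \emph{sheared set} $F$ consists of the limits of $\ox_w$ along infinite words, and $F_w$ is the part coming from the words that begin with $w$. The set $F_w$ and all the points $\ox_{ww'}$ lie in $B(\ox_w,2\sqrt n\,r_j)$. We put $B_w:=B(\ox_w,4\sqrt n\,r_j)$.

\begin{lem}\label{lem:map}
If $\eps_0$ is small enough, there is $\Phi\in\mathcal B_{1+C\eps}$ that preserves the time coordinate and maps $E(\lambda)$ onto $F$. The sets $F_w$ with $|w|=j$ are the pieces of generation $jm$.
\end{lem}

\begin{proof}
The point of $E(\lambda)$ with address $i_1i_2\ldots$ has to be moved by $(v,0)$, where $v=\eps\sum_{j\geq0}r_jt_{i_{j+1}}e_{i_1\ldots i_j}$. Suppose that two addresses first differ in position $j+1$, where they have the letters $i$ and $k$. The distance between the two points is $\approx r_j\pn{\oy_i-\oy_k}\gtrsim r_{j+1}$, and the values of $v$ differ by at most $\eps r_j|t_i-t_k|+2\eps r_{j+1}$. So $v$ is $C\eps$-Lipschitz on $E(\lambda)$. Extend each component to $\R^{n+1}$ by McShane's formula, and set $\Phi(x,t):=(x+v(x,t),t)$. This map changes distances by a factor between $1-C\eps$ and $1+C\eps$, and it is onto by the contraction principle.
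\end{proof}

\begin{lem}\label{lem:tail}
Let $\gamma$ be small enough. Suppose that the positive numbers $f_u$, $|u|\leq j$, satisfy $f_u=\frac1N\sum_if_{ui}$ and $\frac12\leq f_{ui}/f_u\leq2$ for $|u|<j$. For $|w|=j$ define
\begin{equation}\label{eq:p}
p_w:=N^{-j}\sum_{|v|=j,\ v\neq w}f_vK(\ox_w-\ox_v).
\end{equation}
If $\mu_v$ is a positive measure on $B_v$ of mass $N^{-j}f_v$ for each $|v|=j$, then
\begin{equation}\label{eq:tail}
\Big|\sum_{v\neq w}K*\mu_v(\ox)-p_w\Big|\lesssim\gamma\,\vartheta_jf_w,\qquad\ox\in B_w.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:sep}, for small $\gamma$ we have $\pn{\oz_i-\oz_k}\geq100\sqrt n\,\rho_l$ and $N\rho_l^{n+2}\leq1/4$ at every level $l$. If $w$ begins with $ui$ and $v$ begins with $uk$, where $|u|=l$ and $i\neq k$, it follows that
\begin{equation}\label{eq:far}
\pn{\ox_w-\ox_v}\geq\tfrac12r_l\pn{\oz_i-\oz_k}\geq50\sqrt n\,r_j.
\end{equation}
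The words $v$ that begin with $uk$ carry a total mass $N^{-l-1}f_{uk}\leq2^{j-l+1}N^{-l-1}f_w$. By \eqref{eq:smooth} and \eqref{eq:sep}, the left side of \eqref{eq:tail} is at most
\[
Cr_j\sum_{v\neq w}\frac{N^{-j}f_v}{\pn{\ox_w-\ox_v}^{n+2}}\lesssim\gamma f_wr_j\sum_{l<j}2^{j-l}N^{-l-1}r_{l+1}^{-n-2}.
\]
The quantity $N^{-l}r_l^{-n-2}$ grows at least by a factor $4$ at each step, so the last sum is $\lesssim N^{-j}r_j^{-n-2}=\vartheta_j/r_j$.
\end{proof}

From now on $\gamma=\gamma(n,s,\tau_0,\eps)\leq\tau_0$ is fixed so small that Lemma \ref{lem:tail} applies, and that the bounds $C\gamma$ in \eqref{eq:tail} and in \eqref{eq:aik} below are at most $b/8$. This choice does not depend on $m$.

\begin{lem}\label{lem:reduce}
Let $\lambda_*\leq\lambda_l\leq\tau_0<\tau_1<1/d$ for all $l$, and let $\gamma>0$. There are $m=m(\tau_0,\tau_1,\gamma)$ and an $(m,\gamma)$-separated sequence $\lambda'$, with $\lambda_l'\leq\tau_1$ and $\vartheta_j'=\theta_{jm}$, such that $E(\lambda')$ is the image of $E(\lambda)$ under a map of $\mathcal B_L$, where $L=L(n,s,\tau_0,\tau_1,\gamma)$.
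\end{lem}

\begin{proof}
Let $q=\tau_1/\tau_0$ and take $m$ with $q^{1-m}\leq\gamma$. Put $\lambda_l'=q^{1-m}\lambda_l$ if $m$ divides $l$, and $\lambda_l'=q\lambda_l$ otherwise. Then $\ell_{jm}'=\ell_{jm}$ and $\ell_l\leq\ell_l'\leq q^m\ell_l$. In each coordinate, the two linear Cantor sets have zero length and their corresponding gaps have comparable lengths. So the increasing homeomorphism of $\R$ that maps gaps affinely onto gaps, and is the identity outside $[-\frac12,\frac12]$, is bilipschitz. We take the product of these $n+1$ maps.
\end{proof}

\section{The lower bounds for the capacity}\label{sec4}

Let $\lambda$ be $(m,\gamma)$-separated. Constants may now depend on $\eps$ and $m$. By Lemma \ref{lem:drift} there is $Z=Z(n,s,\tau_0,m)$ such that $|K(\oz_i-\oz_k)|\leq Z/2$ for all $i\neq k$. Observe that $b\leq Z/2$.

\begin{thm}\label{thm:lower}
Let $\Lambda>0$ and $\mathcal E\subset\{0,1,2,\dots\}$. Assume that $\vartheta_j\leq\Lambda/\log(j+2)$ for $j\notin\mathcal E$, and that every finite interval $I$ of non-negative integers satisfies
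\begin{equation}\label{eq:exc}
\sum_{j\in I\cap\mathcal E}\vartheta_j\leq\Lambda+\frac b{8Z}\sum_{j\in I\setminus\mathcal E}\vartheta_j.
\end{equation}
Then the vectors $e_w$ can be chosen so that the sheared set satisfies $\Ga(F)\gtrsim1/\Lambda$.
\end{thm}

\begin{proof}
The hypotheses give $\vartheta_j\leq2\Lambda$ for all $j$. We shall construct $e_w$ and $f_w$ so that the vectors \eqref{eq:p} satisfy $|p_w|\lesssim\Lambda$. The argument uses a Lyapunov function, in the manner of the drift criteria for Markov chains.

\emph{Step 1: the Lyapunov function.} Put $h_0:=Z\Lambda$ and
\[
h_{j+1}:=h_j-Z\vartheta_j\quad(j\in\mathcal E),\qquad h_{j+1}:=\min\{Z\Lambda,\,h_j+b\vartheta_j/8\}\quad(j\notin\mathcal E).
\]
Let $i\leq j$ be the last index with $h_i=Z\Lambda$. Applying \eqref{eq:exc} to $[i,j)$ shows that $0\leq h_j\leq Z\Lambda$. Set
\begin{gather*}
A:=\frac{8Z^2}b,\qquad\alpha_j:=\frac{A\Lambda}{\log(j+2)},\qquad M_j:=\frac{j+1}{j+2},\\
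G_j(f):=h_jf+\alpha_j\log\frac1{M_j-f},\qquad0<f<M_j.
\end{gather*}
Our weights will satisfy
\begin{equation}\label{eq:range}
0<f_w\leq M_j-(j+2)^{-2},\qquad|w|=j,
\end{equation}
which implies $0\leq G_j(f_w)\leq(Z+2A)\Lambda$.

\emph{Step 2: the construction.} Let $f_\varnothing:=1/4$. Suppose that $\ox_w$ and $f_w$ are known for $|w|=j$, so that $p_w$ is defined. Take $e_w:=p_w/|p_w|$, or any unit vector if $p_w=0$. This determines the points $\oz_i$ and $\ox_{wi}$. Put
\[
\xi_i:=\frac1N\sum_{k:\,k\neq i}K(\oz_i-\oz_k),\qquad\zeta_i:=e_w\cdot\Big(\frac1N\sum_k\xi_k-\xi_i\Big).
\]
Then $\sum_i\zeta_i=0$ and $|\zeta_i|\leq Z$, and \eqref{eq:drift} gives $e_w\cdot\xi_i\leq-\zeta_i-b$. Writing $f=f_w$ and $\vartheta=\vartheta_j$, define
\[
f_{wi}:=f\quad(j\in\mathcal E),\qquad f_{wi}:=f+\frac{\vartheta f\zeta_i}{G_j'(f)}\quad(j\notin\mathcal E).
\]
The mean of the numbers $f_{wi}$ is $f$. Let $y:=M_j-f$. If $j\notin\mathcal E$, then $G_j'(f)\geq\alpha_j/y$ and $\vartheta\leq\alpha_j/A$, so
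\begin{equation}\label{eq:step}
|f_{wi}-f|\leq\frac{Z\vartheta fy}{\alpha_j}\leq\frac b{8Z}fy\leq\frac{fy}{16}.
\end{equation}
In both cases $\frac12\leq f_{wi}/f\leq2$ and $f_{wi}<M_j\leq M_{j+1}-(j+3)^{-2}$. So \eqref{eq:range} persists.

We claim that
\begin{equation}\label{eq:G}
G_{j+1}(f_{wi})\leq G_j(f)+\vartheta f(\zeta_i+b/2).
\end{equation}
The logarithmic term of $G_j$ does not increase when $j$ is replaced by $j+1$. For $j\in\mathcal E$ this gives $G_{j+1}(f)\leq G_j(f)-Z\vartheta f$, which implies \eqref{eq:G}. For $j\notin\mathcal E$ it gives $G_{j+1}(f_{wi})\leq G_j(f_{wi})+\vartheta fb/4$. Between $f$ and $f_{wi}$ we have $G_j''\leq4\alpha_j/y^2$, so by Taylor's formula and \eqref{eq:step},
\[
G_j(f_{wi})\leq G_j(f)+\vartheta f\zeta_i+\frac{2Z^2\vartheta^2f^2}{\alpha_j}\leq G_j(f)+\vartheta f(\zeta_i+b/4).
\]
This proves the claim.

\emph{Step 3: the bound for $p_w$.} In the sum that defines $p_{wi}$, the words $wk$ contribute
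\[
\frac\vartheta N\sum_{k:\,k\neq i}f_{wk}K(\oz_i-\oz_k),
\]
which differs from $\vartheta f\xi_i$ by at most $\vartheta fb/8$, by \eqref{eq:step}. The contribution of the other words differs from $p_w$ by at most $\vartheta fb/8$. This is \eqref{eq:tail}, with $\mu_v$ made of the point masses $N^{-j-1}f_{vk}$ at $\ox_{vk}$. Hence
\[
|p_{wi}-p_w-\vartheta f\xi_i|\leq\vartheta fb/4,\qquad\text{and so}\qquad|p_{wi}-p_w|\leq Z\vartheta f\leq2Z\Lambda.
\]
Suppose that $|p_w|\geq R:=4Z^2\Lambda/b$. The inequality $|p+q|\leq|p|+q\cdot p/|p|+|q|^2/(2|p|)$ then gives
\[
|p_{wi}|\leq|p_w|+\vartheta f\,(e_w\cdot\xi_i+b/4+b/4)\leq|p_w|-\vartheta f(\zeta_i+b/2).
\]
Adding \eqref{eq:G}, we find that
\[
|p_{wi}|+G_{j+1}(f_{wi})\leq|p_w|+G_j(f_w)\qquad\text{whenever }|p_w|\geq R.
\]
Now let $w$ be any word with $|p_w|\geq R$. Since $p_\varnothing=0$, it has a longest prefix $u$ with $|p_u|<R$. At the next prefix we have $|p|\leq R+2Z\Lambda$, and from there on $|p|+G$ does not increase. Therefore every word satisfies
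\[
|p_w|\leq R+2Z\Lambda+(Z+2A)\Lambda\lesssim\Lambda.
\]

\emph{Step 4: the measure.} Let $\mu$ be the measure on $F$ with $\mu(F_w)=N^{-|w|}f_w$, so that $\mu(F)=1/4$. If $r_{j+1}\leq r<r_j$, then by \eqref{eq:far} a ball of radius $r$ meets at most one $F_w$ with $|w|=j$. Its measure is thus at most $N^{-j}=N\vartheta_{j+1}r_{j+1}^{n+1}\lesssim\Lambda r^{n+1}$. The same bound holds for $r\geq1$, because $1=\vartheta_0\leq2\Lambda$.

Let $\ox\notin F$. If $\ox\notin B_\varnothing$, then $|K*\mu(\ox)|\lesssim1\lesssim\Lambda$. Otherwise take a word $w$ of maximal length $j$ with $\ox\in B_w$. Then $\dist(\ox,F_w)\geq r_{j+1}$, and \eqref{eq:tail} with $\mu_v=\mu|_{F_v}$ gives
\[
|K*\mu(\ox)|\leq|p_w|+C\vartheta_j+CN^{-j}r_{j+1}^{-n-1}\lesssim\Lambda.
\]
The set $F$ is Lebesgue null, since its time projection is. Hence $c\mu/\Lambda\in\mathcal M(F)$, and we conclude by (F2).
\end{proof}

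\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $\tau_0\in(\lambda_*,1/d)$ and a shear parameter so small that the map of Lemma \ref{lem:map} has the required constant. This fixes $b$ and $\gamma$. Take $m$ with $2(\lambda_*/\tau_0)^m\leq\gamma$, which fixes $Z$.

Put $\omega_j:=\log2/\log(j+2)$, and choose $0=j_0<j_1<\cdots$ so that the sum of $\omega_j$ over each interval $[j_k,j_{k+1})$ is at least $2+16Z/b$. Define
\[
\vartheta_j:=\max\{\omega_j,\,2^{-(j-j_k)}\},\qquad j_k\leq j<j_{k+1}.
\]
Then $\vartheta_j\leq1$, $\vartheta_{j_k}=1$ and $\vartheta_{j+1}\geq\vartheta_j/2$. These are the numbers $\theta_{jm}$ of the sequence with $\lambda_l=\tau_0$ when $m$ does not divide $l$, and
\[
\lambda_{(j+1)m}=\tau_0^{1-m}\lambda_*^m(\vartheta_j/\vartheta_{j+1})^{1/(n+1)}\leq\gamma.
\]
This sequence is $(m,\gamma)$-separated. Since $\sum_j\theta_j^2=\infty$, the set $E=E(\lambda)$ is removable by \eqref{eq:H2}, (F2) and Lemma \ref{lem:pos}.

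Let $\mathcal E:=\{j:\vartheta_j>\omega_j\}$. In each interval $[j_k,j_{k+1})$, the sum of $\vartheta_j$ over $\mathcal E$ is at most $2$, and therefore the sum over the remaining indices is at least $16Z/b$. An arbitrary interval is a union of such intervals and parts of at most two more. So \eqref{eq:exc} holds with $\Lambda=4$. Theorem \ref{thm:lower} and Lemma \ref{lem:map} provide $\Phi$ such that $F=\Phi(E)$ is not removable.

As in Step 4, $\sigma(B(\ox,r))\lesssim r^{n+1}$, and so $\sigma\lesssim\HH|_F$. Covering $F_w$ by pieces of generation $j_km$ and letting $k\to\infty$ gives $\HH(F_w)\lesssim\sigma(F_w)$. Thus $\HH|_F\approx\sigma$. If $\ox\in F$ and $4\sqrt n\,r_{j+1}\leq r<4\sqrt n\,r_j$, then
\[
\sigma(B(\ox,r))\geq N^{-j-1}\gtrsim\vartheta_jr^{n+1}\geq\omega_jr^{n+1}.
\]
Since $j\lesssim\log(1/r)$, we obtain \eqref{eq:loglog}.

Finally, let $\Sigma$ be as in the statement and $\ox\in F\cap\Sigma$. By Lemma \ref{lem:porous}, applied to the component of $\ox$ in $\Sigma$, for all small $r$ there is an open ball of radius $cr$ centered in $\Sigma\cap B(\ox,2r)$ that misses $F$. So $F\cap\Sigma$ has no density points for the doubling measure $\HH|_\Sigma$, and it must be null.
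\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thmA}]
Let $\tau_1:=(\tau_0+1/d)/2$. We use Section \ref{sec3} with $\tau_1$ in place of $\tau_0$ and with $\eps=\eps_0$. By Lemmas \ref{lem:reduce} and \ref{lem:map}, there is $L_0$ such that all the sheared sets associated with $\lambda'$ are images of $E$ under maps of $\mathcal B_{L_0}$. Theorem \ref{thm:lower}, with $\mathcal E=\varnothing$ and $\Lambda=\sup_j\theta_j\log(j+2)$, gives the lower bound in \eqref{eq:sup}.

For any $\Phi\in\mathcal B_L$, a ball of radius $\ell_j$ has $\sigma$-measure $\lesssim_LN_0^{-j}$. Hence, for every $\ox$,
\[
\int\frac{\dd\sigma(\oy)}{\pn{\ox-\oy}^{n+1}}\lesssim_L1+\sum_{j\geq0}N_0^{-j}\ell_{j+1}^{-n-1}\lesssim\sum_{j\geq0}\theta_j.
\]
This controls both the growth of $\sigma$ and $K*\sigma$, and proves the lower bound in \eqref{eq:inf}.
\end{proof}

\section{The upper bounds for the capacity}\label{sec5}

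\subsection{Shearing in a fixed direction}

\begin{thm}\label{thm:const}
Let $\lambda$ be $(m,\gamma)$-separated, with $\vartheta_j$ non-increasing. Let $F$ be the sheared set with $e_w=(1,0,\dots,0)$ for all $w$. Then $\Ga(F)\lesssim_{\eps,m}(\sum_j\vartheta_j)^{-1}$.
\end{thm}

\begin{proof}
Let $\mu\in\mathcal M(F)$ have mass $M>0$, and write $\mu(F_w)=MN^{-|w|}f_w$. Put
\[
S_j:=N^{-j}\sum_{|w|=j}f_w^2,\qquad y_j:=M\vartheta_jS_j.
\]
Then $S_0=1$ and $S_j\leq S_{j+1}\leq NS_j$. The growth condition says that $M\vartheta_jf_w\lesssim1$. Since the $f_w$ with $|w|=j$ have mean $1$, it follows that $y_j\lesssim1$.

For $|w|=j$ we can write
\[
I_w:=\sum_{i\neq k}\int_{F_{wi}}\int_{F_{wk}}K_1(\ox-\oy)\dd\mu(\oy)\dd\mu(\ox)=M^2N^{-j}\vartheta_j\,\frac1{N^2}\sum_{i\neq k}a_{ik}f_{wi}f_{wk},
\]
where $a_{ik}$ is an average of $r_j^{n+1}K_1(\ox-\oy)$ over $F_{wi}\times F_{wk}$. We have $|a_{ik}|\lesssim_m1$. By \eqref{eq:smooth} and \eqref{eq:sep}, with a constant independent of $m$ and $\eps$,
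\begin{equation}\label{eq:aik}
\frac1{N^2}\sum_{i\neq k}|a_{ik}-K_1(\oz_i-\oz_k)|\lesssim\frac\gamma{N\rho_j^{n+1}}=\gamma\frac{\vartheta_{j+1}}{\vartheta_j}\leq\gamma.
\end{equation}
So $N^{-2}\sum a_{ik}\leq-b/2$ by \eqref{eq:drift}. Let $V_w^2:=\frac1N\sum_i(f_{wi}-f_w)^2$. Expanding around $f_w$,
\[
\frac1{N^2}\sum_{i\neq k}a_{ik}f_{wi}f_{wk}\leq-\frac b2f_w^2+C(f_wV_w+V_w^2)\leq-\frac b4f_w^2+CV_w^2.
\]
Summing over $w$ we obtain
\[
\sum_{|w|=j}I_w\leq M^2\vartheta_j\Big(-\frac b4S_j+C(S_{j+1}-S_j)\Big).
\]
On the other hand, by \eqref{eq:piece},
\[
\sum_{|w|<l}I_w=\sum_{|v|=l}\int_{F_v}\int_{F\setminus F_v}K_1(\ox-\oy)\dd\mu(\oy)\dd\mu(\ox)\geq-CM.
\]
Since $x-1\leq N\log x$ on $[1,N]$, we deduce that
\[
Y_l:=\sum_{j<l}y_j\lesssim1+\sum_{j<l}y_j\Big(\frac{S_{j+1}}{S_j}-1\Big)\lesssim1+\log S_l.
\]
Thus $S_l\gtrsim e^{cY_l}$. Using $y_l\lesssim1$ once more,
\[
M\sum_l\vartheta_l=\sum_l\frac{y_l}{S_l}\lesssim\sum_ly_le^{-cY_l}\lesssim\int_0^\infty e^{-cy}\dd y\lesssim1.
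\]
Lemma \ref{lem:pos} finishes the proof.
\end{proof}

\subsection{Arbitrary bilipschitz images}
Constants may now depend on $L$. We first prove that on a regular Cantor set no placement of the pieces can keep the field bounded from above. The idea of applying the maximum principle near an almost extremal point comes from \cite[\textsection6]{MPrT}, where a self-similar set is treated.

\begin{lem}\label{lem:unbounded}
Let $\nu\neq0$ be an Ahlfors regular measure of dimension $n+1$ whose support $F$ is compact and satisfies \textup{(a)} and \textup{(b)} of Lemma \ref{lem:porous}. Then $g:=K_1*\nu$ is not bounded from above on $\R^{n+1}\setminus F$.
\end{lem}

\begin{proof}
Suppose that $\sup g<\infty$. At times later than $F$, the function $P_s*\nu$ is positive and tends to $0$ as $|x|\to\infty$, so $\sup g>0$. Since $g$ vanishes at infinity, there is a bounded sequence $\ox_k\notin F$ with $g(\ox_k)\to\sup g$. Let $r_k:=\dist(\ox_k,F)$ and $\nu_k(A):=r_k^{-n-1}\nu(\ox_k+\delta_{r_k}A)$.

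Along a subsequence, $\nu_k$ converges weakly to a measure $\nu_\infty\neq0$ with growth of degree $n+1$, whose support $F_\infty$ does not contain $0$. Properties (a) and (b) are preserved by translations and dilations, and they pass to the supports of weak limits. So they hold for $F_\infty$, which is therefore Lebesgue null. By lower regularity, each $\ox\notin F_\infty$ has a neighborhood that misses $\supp\nu_k$ for large $k$. Hence
\[
h(\ox):=\int\big(K_1(-\oy)-K_1(\ox-\oy)\big)\dd\nu_\infty(\oy)=\lim_k\big(g(\ox_k)-g(\ox_k+\delta_{r_k}\ox)\big)\geq0.
\]
The function $h$ is continuous off $F_\infty$, and $h(0)=0$. The integral converges absolutely, and with absolute values inside its mean over $B(\ox,1)$ is $O(\log(2+\pn{\ox}))$. So Fubini's theorem gives $\Theta^sh=-\partial_{x_1}\nu_\infty$ in the sense of distributions.

\emph{Claim: if $h(\ox_0)=0$ at some $\ox_0=(x_0,t_0)\notin F_\infty$, then $h=0$ off $F_\infty$ in some strip $t_0-\eta\leq t\leq t_0$.}

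Choose a ball $D\subset\R^n$ centered at $x_0$, of radius less than $1$, and $\eta\in(0,1)$, so that $\overline D\times[t_0-\eta,t_0]$ misses $F_\infty$. Call a time \emph{free} if it lies in an open interval $J$ with $F_\infty\cap(\R^n\times J)=\varnothing$. By (b), the free times are dense.

If $s=1$, the strong minimum principle gives $h=0$ on $D\times[t_0-\eta,t_0]$. At free times $h$ is real analytic on $\R^n$, so it vanishes identically at the free times of $[t_0-\eta,t_0]$. The claim follows by continuity.

If $s<1$, take a non-zero function $0\leq\psi\in C_c^\infty(D)$ and put $H(t):=\int h(x,t)\psi(x)\dd x$. For a free time $t\in(t_0-\eta,t_0)$, the lower bound for $P_s$ and the semigroup property give
\begin{align*}
(t_0-t)H(t)&\lesssim_\psi\int P_s(x_0-x,t_0-t)h(x,t)\dd x\\
&=h(\ox_0)+\int_{\R^n\times(t,t_0)}K_1(\ox_0-\oy)\dd\nu_\infty(\oy).
\end{align*}
By \eqref{eq:size} and dominated convergence, this is $o(t_0-t)$ as $t\uparrow t_0$. Hence $H(t_0)=0$. Let $W(x):=(1+|x|)^{-n-2s}$. Where $\psi=0$, the integral formula for the fractional Laplacian gives $(-\Delta)^s\psi\leq-2cW$. So the set where $(-\Delta)^s\psi\geq-cW$ is a compact subset of $\{\psi>0\}$, and $(-\Delta)^s\psi\leq C\psi-cW$ everywhere. In the sense of distributions on $(t_0-\eta,t_0)$ we get
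\[
H'+CH\geq c\int h(x,t)W(x)\dd x.
\]
As $H\geq0=H(t_0)$, the right side vanishes for almost every $t$, and the claim is proved.

By (a), no horizontal hyperplane is contained in $F_\infty$. So the claim and the continuity of $h$ show that $h=0$ off $F_\infty$ in the whole half-space $t\leq0$. There $\partial_{x_1}\nu_\infty=0$, so $F_\infty\cap\{t<0\}$ is a union of lines parallel to the $x_1$-axis. By (a), it is empty. Thus $K_1(-\oy)=0$ on $F_\infty$, and
\[
\partial_{x_1}U=-h\leq0,\qquad\text{where }U:=P_s*\nu_\infty\not\equiv0.
\]
For a measure in $\{t\geq0\}$ with growth of degree $n+1$, \eqref{eq:size} shows that $B(\ox,r)$ contributes $O(r)$ to its potential at $\ox$, and the complement of $B(\ox,R)$ contributes $O(|t|R^{1-2s})$. Hence $U$ is continuous, and weak convergence of such measures, with uniform growth, implies pointwise convergence of the potentials.

Let $\nu'$ be a weak limit of translates of $\nu_\infty$ by $(a,0,\dots,0)$ with $a\to+\infty$. Since $U$ is non-increasing in $x_1$, we have $P_s*\nu'=\lim_{x_1\to-\infty}U\geq U$. This function does not depend on $x_1$. Applying $\Theta^s$, we see that $\nu'$ is non-zero and invariant under translations in $x_1$. But its support satisfies (a), which is a contradiction.
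\end{proof}

In the rest of the section $\lambda_*\leq\lambda_l\leq\tau_0$ for all $l$, $\Phi\in\mathcal B_L$ and $F=\Phi(E(\lambda))$.

\begin{lem}\label{lem:gain}
There is an integer $q_0=q_0(n,s,\tau_0,L)$ with the following property. Let $P$ be a piece of generation $j$, and let $\nu$ be a measure on $P$ such that
\begin{equation}\label{eq:reg}
\tfrac14\ell_l^{n+1}\leq\nu(P')\leq2\ell_l^{n+1}
\end{equation}
for all pieces $P'\subset P$ of generation $l\in[j,j+q_0]$. Then one of these pieces satisfies
\[
\int_{P\setminus P'}K_1(\ox-\oy)\dd\nu(\oy)\geq1\qquad\text{for all }\ox\in P'.
\]
\end{lem}

\begin{proof}
After translating and dilating, we may assume that $j=0$ and $\Phi(0)=0$. Suppose that there is a counterexample $(\lambda^q,\Phi_q,\nu_q)$ for every value $q$ of $q_0$. Regard $\nu_q$ as a measure on the compact space $\{1,\dots,N_0\}^{\mathbb N}$ of addresses. Along a subsequence, $\lambda^q\to\lambda$ termwise, $\Phi_q\to\Phi\in\mathcal B_L$ locally uniformly, and the measures converge weakly. The maps from addresses to points converge uniformly.

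We obtain a measure $\nu$ on $F=\Phi(E(\lambda))$ that satisfies \eqref{eq:reg} for all pieces. It is Ahlfors regular because $\lambda_l\geq\lambda_*$. Moreover, each piece $P'$ contains a point $\ox_{P'}$ with $\int_{F\setminus P'}K_1(\ox_{P'}-\oy)\dd\nu(\oy)\leq1$.

Let $\ox\notin F$ and $r=\dist(\ox,F)$. If $r\geq1$, then $|K_1*\nu(\ox)|\lesssim1$. Otherwise take a piece $P'$ of generation $l$, with $\ell_l\approx r$, that contains a point of $F$ nearest to $\ox$. By \eqref{eq:size}, \eqref{eq:smooth} and the growth of $\nu$,
\[
K_1*\nu(\ox)\leq\int_{F\setminus P'}K_1(\ox_{P'}-\oy)\dd\nu(\oy)+C\leq1+C.
\]
This contradicts Lemma \ref{lem:unbounded}.
\end{proof}

\begin{thm}\label{thm:upper}
For every $k\geq0$ we have $\Ga(F)\lesssim_L(\theta_k\log(k+2))^{-1}$.
\end{thm}

\begin{proof}
Let $\mu\in\mathcal M(F)$ have mass $M>0$. Since $M\lesssim1$ and $\theta_k\leq1$, we may assume that $k$ is large and that $M\theta_k\geq1/\log k$. We look for a piece on which $\mu$ is almost uniform during about $\log k$ generations.

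Let $f_j$ be the function equal to $\mu(P)/(M\sigma(P))$ on each piece $P$ of generation $j$. This is a martingale with respect to $\sigma$, with mean $1$. The growth of $\mu$ gives $f_j\lesssim(M\theta_j)^{-1}\leq\log k$ for $j\leq k$. In particular $\|f_k\|_{L^2(\sigma)}^2\lesssim\log k$.

Put $q:=\lfloor\log k/(2\log N_0)\rfloor$, so that $N_0^q\leq\sqrt k$. Consider the $\lfloor k/q\rfloor$ intervals $[j,j+q]\subset[0,k]$ with $j$ a multiple of $q$. Since $\theta_k\gtrsim1/\log k$, only $O(\log\log k)$ of them have $\theta_{j+q}<\theta_j/2$. By orthogonality, one of the others satisfies
\[
\|f_{j+q}-f_j\|_{L^2(\sigma)}^2\lesssim(\log k)^2/k.
\]
The set $\{f_j\geq1/2\}$ has $\sigma$-measure $\gtrsim1/\log k$. So it contains a piece $P$ of generation $j$ on which the mean of $|f_{j+q}-f_j|^2$ is $\lesssim(\log k)^3/k$. As $P$ contains at most $\sqrt k$ pieces of generation $j+q$, we get $|f_{j+q}-f_j|\leq1/4$ everywhere on $P$ if $k$ is large. By averaging, $|f_l-f_j|\leq1/4$ on $P$ for $j\leq l\leq j+q$.

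Let $\kappa:=M\theta_jf_j|_P\geq M\theta_k/2$. For a piece $P'$ of generation $l$ we have $\mu(P')=M\theta_l\ell_l^{n+1}f_l|_{P'}$. Hence $\nu:=\mu|_P/\kappa$ satisfies \eqref{eq:reg} for all pieces $P'\subset P$ of generation at most $j+q$. We apply Lemma \ref{lem:gain} successively $p:=\lfloor q/q_0\rfloor$ times and obtain pieces $P=P_0\supset P_1\supset\dots\supset P_p$. For $\ox\in P_p$,
\[
\kappa p\leq\sum_{i<p}\int_{P_i\setminus P_{i+1}}K_1(\ox-\oy)\dd\mu(\oy)=\int_{P\setminus P_p}K_1(\ox-\oy)\dd\mu(\oy)\lesssim1,
\]
by \eqref{eq:piece} for $P$ and for $P_p$. Since $p\gtrsim\log k$, we get $M\theta_k\log k\lesssim1$, and we conclude by Lemma \ref{lem:pos}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmA}]
The upper bound in \eqref{eq:sup} is Theorem \ref{thm:upper}. For \eqref{eq:inf}, apply Theorem \ref{thm:const} to the sequence $\lambda'$ used at the end of Section \ref{sec4}, and observe that $\sum_j\theta_{jm}\geq\frac1m\sum_j\theta_j$. This gives a single image of $E$ with capacity $\lesssim(\sum_j\theta_j)^{-1}$, which is removable when the sum diverges. The remaining assertions follow from \eqref{eq:inf} and \eqref{eq:sup}, since $L\geq L_0$ is arbitrary.
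\end{proof}

\section{The capacity for \texorpdfstring{$s=1/2$}{s=1/2}}\label{sec6}

Here the metric is the Euclidean one, $P:=P_{1/2}=c_nt_+|\ox|^{-n-1}$, and $|E|$ denotes Lebesgue measure.

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{The upper bound.} We begin by observing that if $\varphi\in\mathrm{BMO}(\R^n)$ vanishes outside a set $A$ of finite measure, then
\begin{equation}\label{eq:bmo}
\int|\varphi|\lesssim\|\varphi\|_{\mathrm{BMO}}\,|A|.
\end{equation}
Indeed, the maximal dyadic cubes $Q$ with $|A\cap Q|>2^{-n-1}|Q|$ cover almost all of $A$, and their total measure is at most $2^{n+1}|A|$. By maximality, $\varphi$ vanishes on at least half of each $Q$. So its mean on $Q$ has modulus at most $2\|\varphi\|_{\mathrm{BMO}}$, and $\int_Q|\varphi|\leq3\|\varphi\|_{\mathrm{BMO}}|Q|$. Summing over $Q$ gives \eqref{eq:bmo}.

Let $T$ be supported on $E$ with $\|\nabla P*T\|_\infty\leq1$. Let $f\in C_c^\infty$ be a mollification of $T$, and put $u:=P*f$. Then $|\nabla u|\leq1$, and for each $t$,
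\[
f=\partial_tu+(-\Delta_x)^{1/2}u=\partial_tu+\sum_{i=1}^n\mathcal R_i\partial_{x_i}u,
\]
where $\mathcal R_i$ are the Riesz transforms of $\R^n$. These map $L^2\cap L^\infty$ into BMO with a bound in terms of the $L^\infty$ norm, so $\|f(\cdot,t)\|_{\mathrm{BMO}}\lesssim1$. Applying \eqref{eq:bmo} for each $t$, we get $|\langle T,1\rangle|\leq\int|f|\lesssim|\supp f|$. Letting the mollification parameter tend to $0$ gives $|\langle T,1\rangle|\lesssim|E|$.

\emph{The lower bound.} The operator $Sh:=\nabla(P*h)$ has the bounded multiplier $i(\xi,\tau)/(|\xi|+i\tau)$. Away from the origin, its kernel is $\chi_{\{t>0\}}$ times a smooth function, homogeneous of degree $-n-1$. Hence, for $|\ox|\geq2|\oy|$,
\[
|\nabla P(\ox-\oy)-\nabla P(\ox)|\lesssim|\oy|\,|\ox|^{-n-2}+|\ox|^{-n-1}\chi_{\{|t|\leq|\oy|\}}.
\]
The integral of the right side over $\{|\ox|\geq2|\oy|\}$ is bounded, so H\"ormander's condition holds. By \cite[Chapter II]{Ste}, the adjoint $S^*$ is of weak type $(1,1)$, with some constant $C_1=C_1(n)$.

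We now dualize this estimate, following the method of \cite{U,DO}. Assume $|E|>0$. In $L^2(\R^{n+1};\R^{n+1})$ consider the convex sets
\[
\mathcal A:=\Big\{Sh:0\leq h\leq\chi_E,\ \int h\geq|E|/2\Big\},\qquad\mathcal C:=\{V:\|V\|_\infty\leq2C_1\}.
\]
The first is weakly compact and the second is closed. If they were disjoint, there would be $G\in L^2$ with
\[
\langle h,S^*G\rangle>\sup_{V\in\mathcal C}\langle V,G\rangle=2C_1\|G\|_1
\]
for every $h$ as in the definition of $\mathcal A$. In particular $0<\|G\|_1<\infty$. Take $h$ to be the characteristic function of $\{\ox\in E:|S^*G(\ox)|\leq2C_1\|G\|_1/|E|\}$. By the weak type estimate $\int h\geq|E|/2$, whereas $\langle h,S^*G\rangle\leq2C_1\|G\|_1$. This is a contradiction.

So there is $h$ with $0\leq h\leq\chi_E$, $\int h\geq|E|/2$ and $\|\nabla P*h\|_\infty\leq2C_1$. Therefore $\Gamma_{\Theta^{1/2}}(E)\geq|E|/(4C_1)$.
\end{proof}

\end{document}
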